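\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Yt}{\overline{Y}_{+,\mathrm{tor}}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\der}{\mathscr{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{A short proof of Tate--Nakayama duality for rigid inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tate--Nakayama isomorphism for the cohomology set $H^{1}(\E, Z \to G)$ which classifies rigid inner forms, a theorem of Kaletha for $p$-adic fields and of Dillery for local function fields. After writing $G$ as the quotient of a quasi-trivial group by a central torus, we identify both sides with the same quotient of a group of homomorphisms out of the band of $\E$. The argument treats tori and reductive groups at once, does not depend on the characteristic, and requires no explicit cocycle for the class of $\E$.
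\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The aim of this paper is to simplify the proof of the duality theorem on which the theory of \textit{rigid inner forms} rests. Let $G$ be a connected reductive group over a non-archimedean local field $F$. To normalize transfer factors and parametrize $L$-packets for all inner forms of $G$, one needs to lift the classes in $H^{1}(F, G_{\mathrm{ad}})$ to cohomology classes valued in $G$, and the set $H^{1}(F,G)$ is in general too small for this. Kaletha \cite{Kal} solved the problem in characteristic zero by introducing a gerbe $\E$, banded by a profinite multiplicative group $u$, and a set $H^{1}(\E, Z \to G)$ for each finite central subgroup $Z$. Dillery \cite{Dil} did the same over local function fields, where $u$ is not smooth.

The main theorem of the theory computes this set in terms of cocharacters. It asserts that there is a unique functorial bijection
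\[
\iota \colon \Yt(Z \to G) \xrightarrow{\ \sim\ } H^{1}(\E, Z \to G)
\]
which commutes with the natural maps from both sides to $\Hom_{F}(u,Z)$, is a group isomorphism when $G$ is a torus, and is the classical Tate--Nakayama isomorphism when moreover $Z=1$. See \cite[Theorems 4.10 and 5.10, Corollary 5.11]{Dil} and, in characteristic zero, \cite[Theorems 4.8 and 4.11]{Kal}. We prove this statement in full as Theorem \ref{main}. We also reprove the computation of $H^{1}(F,u)$ and $H^{2}(F,u)$ which underlies the definition of $\E$.

We know of two earlier approaches. In \cite{Kal} and \cite{Dil}, the map $\iota$ is first constructed for tori by a formula. This requires an unbalanced cup product and a compatible system of fundamental cocycles and of their roots. In characteristic $p$ it also requires inseparable roots of \v{C}ech cochains and an inverse limit of gerbes. The map is then extended to reductive groups by comparing the classes that come from different maximal tori, using the known description of $H^{1}(F,G)$ from \cite{Kot86} and \cite{Tha}.

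The second approach is due to Fargues \cite{Far}; we follow the accounts of it in \cite{Dil26}, \cite{DE} and \cite{Kang}. From a norm-compatible system of isocrystals he builds a larger gerbe, which he identifies with the product of $\E$ and the Kottwitz gerbe. He computes its cohomology for tori and then its basic cohomology for reductive groups, and the rigid classes appear as the torsion elements. This is written for $p$-adic fields. Dillery explains that it adapts to local function fields \cite[Remark 3.8]{Dil26}, and uses a global version to shorten the proof of the global duality theorem.

Our argument stays on $\E$ and uses only the cohomology class of this gerbe. Call a reductive group \textit{quasi-trivial} if its derived group is simply connected and its abelianization is an induced torus, and let $K(Z \to G)$ be the group of homomorphisms $u \to Z$ that are killed by every $F$-rational character of $G$. We check that each side of $\iota$ has the following two properties.
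\begin{enumerate}
\item Its image in $\Hom_{F}(u,Z)$ is $K(Z \to G)$, and it maps injectively if $G$ is quasi-trivial.
\item It is right exact for central extensions of $G$ by tori.
\end{enumerate}
Every $G$ has the form $G'/T$ with $G'$ quasi-trivial and $T$ a central torus. If $Z'$ is the preimage of $Z$, both sides are therefore equal to $K(Z' \to G')/K(T \to T)$. This defines $\iota$ and shows that it is bijective and unique.

The arithmetic inputs are local duality, the vanishing of $H^{1}$ for simply connected groups, and the existence of anisotropic maximal tori, all of which are also used in \cite{Dil}. None of the constructions of the two earlier approaches is needed. The description of $H^{1}(F,G)$ is not assumed, and is recovered as the case $Z=1$.

The method has classical sources. Determining a right exact functor by its values on induced tori is Kottwitz's strategy for $B(T)$ in \cite[\S 2]{Kot85}. Quasi-trivial groups, resolutions by them, and their use in computing $H^{1}(F,G)$ are due to Colliot-Th\'el\`ene \cite{CT}. The surjectivity of $\Hom_{F}(u,-) \to H^{2}(F,-)$ and the use of elliptic tori to produce classes on $\E$ come from \cite[\S 3]{Kal}. In characteristic zero, Kang \cite{Kang} allows infinite $Z$, as we will, and describes the image and fibers of the map to $\Hom_{F}(u,Z)$; his formulas take Kaletha's isomorphism as an input. What we add is the observation that (1) and (2) can be verified directly on $\E$, and that they imply the whole theorem.

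\subsection{Overview}
In \S 2 we state the results that we quote, describe torsors on a gerbe by twisted cocycles, and construct resolutions. In \S 3 we compute the cohomology of $u$ and prove (1) and (2) for $H^{1}(\E, Z \to G)$. In \S 4 we prove them for $\Yt$ and deduce the main theorem. The consequences used in the local Langlands conjectures are collected in \S 5. The construction of transfer factors in \cite[\S\S 6--7]{Dil} is not revisited.

\subsection{Notation and terminology}
The field $F$ is a non-archimedean local field of any characteristic, with algebraic and separable closures $\bar{F} \supset F^{s}$ and Galois group $\Gamma$. For an abelian group $M$ we put $M^{*} = \Hom(M, \Q/\Z)$ and $M_{\Q} = M \otimes \Q$. If $M$ is a $\Gamma$-module, $IM$ is the span of the elements $\sigma m - m$.

Groups are affine $F$-group schemes, and kernels and preimages are scheme-theoretic. ``Multiplicative'' means of multiplicative type. We write $X^{*}$ and $X_{*}$ for characters and cocharacters over $F^{s}$. A torus is \textit{induced} if $X_{*}$ has a basis permuted by $\Gamma$. Reductive groups are connected, $\der(G)$ is the derived group of $G$, and $G_{\mathrm{sc}}$ is the simply connected cover of $\der(G)$.

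Let $\Rt$ be the category of pairs $[Z \to G]$ with $G$ reductive and $Z$ any closed central subgroup. A morphism is an $F$-homomorphism $G_{1} \to G_{2}$ carrying $Z_{1}$ into $Z_{2}$. The categories of \cite{Kal} and \cite{Dil} are the full subcategories $\mathcal{R}$, where $Z$ is finite, and $\mathcal{T} \subset \mathcal{R}$, where $G$ is also a torus.

Set $U_{n} = \Spec(\bar{F}^{\otimes_{F}(n+1)})$. Subscripts denote pullback along projections; thus $x \in G(U_{1})$ gives $x_{12}, x_{23}, x_{13} \in G(U_{2})$, and we put $dx = x_{12}x_{23}x_{13}^{-1}$. For a commutative group $D$, including $D=u$, the symbol $H^{i}(F,D)$ denotes the cohomology of the \v{C}ech complex $D(U_{\bullet})$. For $D$ of finite type this is fppf cohomology \cite[\S 2.9]{Ros}, and so it is Galois cohomology if $D$ is smooth.

\section{Preliminaries}

\subsection{Cohomological basics}
We quote two theorems. The first is part of the local duality of Tate and Shatz, see \cite[I.2.3, I.2.4, III.6.10]{Mil}. Let $\inv \colon H^{2}(F, \mathbb{G}_{m}) \to \Q/\Z$ be the invariant map.

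\begin{thm}\label{duality}
If $D$ is a torus or a finite multiplicative group, then $c \mapsto [\chi \mapsto \inv \chi(c)]$ is an isomorphism $H^{2}(F,D) \to (X^{*}(D)^{\Gamma})^{*}$. If $D$ is finite, there is also a functorial isomorphism $H^{1}(F,D) \cong H^{1}(\Gamma, X^{*}(D))^{*}$.
\end{thm}

For the two parts of the second, see \cite[4.7]{BT} and \cite[\S 2.4]{DeB}.

\begin{thm}\label{structure}
Let $G$ be a semisimple $F$-group.
\begin{enumerate}
\item If $G$ is simply connected, then $H^{1}(F,G) = 1$.
\item The group $G$ contains an anisotropic maximal $F$-torus.
\end{enumerate}
\end{thm}

The next lemma allows us to lift cochains.

\begin{lem}\label{lift}
Let $f \colon G' \to G$ be a faithfully flat homomorphism of groups of finite type. If $f$ is smooth, or if both groups are multiplicative, then $G'(U_{n}) \to G(U_{n})$ is surjective for all $n$.
\end{lem}

\begin{proof}
The ring $R = \bar{F}^{\otimes_{F}(n+1)}$ is a filtered union of finite $\bar{F}$-algebras. These are products of Artin local rings with residue field $\bar{F}$, over which points lift along smooth surjections. This proves the first case, and shows that $R^{\times}$ is $m$-divisible for $m$ invertible in $F$. In characteristic $p$, the $p$th power map of $R$ is additive and its image contains the simple tensors, so it is surjective. Hence $R^{\times}$ is divisible, and $D \mapsto D(R) = \Hom(X^{*}(D), R^{\times})$ is exact on multiplicative groups.
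\end{proof}

\subsection{Twisted cocycles}\label{twisted}
Let $A$ be a commutative group and $\xi \in H^{2}(F,A)$. Let $\E$ be an fpqc $A$-gerbe over $F$, split over $\bar{F}$, with class $\xi$ (see \cite[Chapter IV]{Gir} for gerbes). This means that there are an object $X \in \E(U_{0})$ and an isomorphism $\varphi \colon X_{1} \to X_{2}$ over $U_{1}$ such that the $2$-cocycle
\[
a := \varphi_{13}^{-1} \circ \varphi_{23} \circ \varphi_{12} \in A(U_{2})
\]
represents $\xi$. We fix any such $X$ and $\varphi$. A morphism $h$ in $\E$ induces a pullback map $h^{\sharp}$ on the sections of every sheaf on $\E$.

For $[Z \to G] \in \Rt$, the set $H^{1}(\E, Z \to G)$ consists of the isomorphism classes of right $G$-torsors on $\E$ on which the band acts through some $\phi \in \Hom_{F}(A,Z)$. That is, $c^{\sharp}t = t\phi(c)$ for all local sections $t$ of the torsor and $c$ of $A$. Sending a torsor to $\phi$ defines the \textit{restriction map}
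\[
\Res \colon H^{1}(\E, Z \to G) \to \Hom_{F}(A,Z).
\]
We compute with the description of this set given in \cite[\S 2.5]{Dil}, for which we include a proof.

\begin{Def}
A \textit{twisted cocycle} for $[Z \to G]$ is a pair $(x,\phi) \in G(U_{1}) \times \Hom_{F}(A,Z)$ with $dx = \phi(a)$. The twisted cocycles \textit{equivalent} to it are the pairs $(g_{1}^{-1}xg_{2}, \phi)$ with $g \in G(\bar{F})$.
\end{Def}

\begin{prop}\label{cocycles}
The set $H^{1}(\E, Z \to G)$ is identified, functorially in $[Z \to G]$, with the set of equivalence classes of twisted cocycles, in such a way that $\Res(x,\phi) = \phi$.
\end{prop}

\begin{proof}
Fix $\phi$. For an $F$-scheme $V$, let $\mathcal{C}(V)$ be the groupoid of $G$-torsors on $\E_{V}$ on which the band acts through $\phi$. Since sheaves glue, $\mathcal{C}$ is a stack. An object of $\E(V)$ identifies $\E_{V}$ with the classifying stack of $A_{V}$, and sheaves on $\E_{V}$ with sheaves on $V$ carrying an $A$-action. Here the action is prescribed by the central homomorphism $\phi$, so evaluation at that object is an equivalence from $\mathcal{C}(V)$ to the groupoid of $G$-torsors on $V$.

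Thus $\mathcal{C}(U_{0})$ has a single object $\mathscr{P}$ up to isomorphism, and we may choose $t \in \mathscr{P}(X)$. Isomorphisms $\psi \colon \mathscr{P}_{2} \to \mathscr{P}_{1}$ over $U_{1}$ correspond to elements $x \in G(U_{1})$ by the rule $\psi(\varphi^{\sharp}t_{2}) = t_{1}x$. Over $U_{2}$, the section
\[
\varphi_{12}^{\sharp}\varphi_{23}^{\sharp}t_{3} = (\varphi_{13}^{\sharp}t_{3})\phi(a)
\]
is sent to $t_{1}x_{12}x_{23}$ by $\psi_{12}\psi_{23}$ and to $t_{1}x_{13}\phi(a)$ by $\psi_{13}$. So $\psi$ is a descent datum exactly when $dx = \phi(a)$. The automorphisms of $\mathscr{P}$ are given by $t \mapsto tg$ with $g \in G(\bar{F})$, and such an automorphism carries the datum $y$ to the datum $x$ exactly when $g_{1}y = xg_{2}$. All of this is compatible with pushing torsors forward.
\end{proof}

In particular $H^{1}(\E, 1 \to G) = H^{1}(F,G)$. When $G$ is a torus, $H^{1}(\E, Z \to G)$ is a group under multiplication of twisted cocycles.

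\subsection{Resolutions}
A reductive group $G$ is \textit{quasi-trivial} if $\der(G)$ is simply connected and $G/\der(G)$ is an induced torus. Such a group has $H^{1}(F,G) = 1$, by Theorem \ref{structure}(1), Shapiro's lemma and Hilbert's Theorem 90.

\begin{Def}
A \textit{cover} of a reductive group $G$ is an extension $1 \to T \to G' \to G \to 1$ in which $T$ is a torus. It is a \textit{resolution} if $G'$ is quasi-trivial.
\end{Def}

In a cover, $G'$ is reductive and the normal torus $T$ is central. Covers are stable under composition and under pullback along homomorphisms of reductive groups. Given $[Z \to G] \in \Rt$, we always write $Z'$ for the preimage of $Z$ in $G'$. It is central, because the center is cut out in a maximal torus by the roots, and the roots of $G'$ are pulled back from $G$.

The following is a weak form of the existence of flasque resolutions \cite[\S 3]{CT}. We deduce it from the familiar presentation of $G$ as a quotient of the semidirect product of $G_{\mathrm{sc}}$ and a maximal torus.

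\begin{lem}\label{resolution}
Every reductive group $G$ has a resolution. If $G$ is a torus split by a finite Galois extension $E/F$, then $G'$ may be taken to be an induced torus split by $E$.
\end{lem}

\begin{proof}
Let $S \subset G$ be a maximal $F$-torus, split by $E$, and let $S_{\mathrm{sc}}$ be its preimage under $\rho \colon G_{\mathrm{sc}} \to G$. A surjection from a finite free $\Z[\Gamma_{E/F}]$-module onto $X_{*}(S)$ gives an induced torus $P$ and a map $q \colon P \to S$. Let $P$ act on $G_{\mathrm{sc}}$ by conjugation through $q$. The group $G' = G_{\mathrm{sc}} \rtimes P$ is quasi-trivial, and $(g,s) \mapsto \rho(g)q(s)$ is a surjective homomorphism $G' \to G$. Its kernel is that of $S_{\mathrm{sc}} \times P \to S$, which is a torus because this map is surjective on cocharacters.
\end{proof}

\section{The cohomology set $H^{1}(\E, Z \to G)$}

In this section we specify the gerbe and establish properties (1) and (2) of the introduction for its cohomology.

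\subsection{The group $u$}
By definition $u = \varprojlim \Res_{E/F}(\mu_{n})/\mu_{n}$, the limit being over finite Galois $E/F$ and $n \geq 1$. The characters of the $(E,n)$-term are the functions $\Gamma_{E/F} \to \frac{1}{n}\Z/\Z$ whose values sum to zero, and the transition maps are dual to inflation of functions. Any function $\Gamma_{E/F} \to \frac{1}{n}\Z/\Z$ has sum zero after inflation to an extension of $E$ of degree divisible by $n$. We obtain the known description (cf.\ \cite[Remark 2.12]{BMD}) of $X^{*}(u)$ as the coinduced module of all locally constant functions $\Gamma \to \Q/\Z$, with $(\sigma f)(\tau) = f(\sigma^{-1}\tau)$.

For a multiplicative group $D$, Frobenius reciprocity now gives
\begin{equation}\label{hom}
\Hom_{F}(u,D) = X^{*}(D)^{*}.
\end{equation}
Explicitly, $\phi$ sends $\chi \in X^{*}(D)$ to the value $\langle \chi, \phi \rangle$ of the function $\chi \circ \phi \in X^{*}(u)$ at $1 \in \Gamma$. In particular, $\Hom_{F}(u,-)$ is exact on multiplicative groups.

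\begin{thm}\label{cohu}
The group $H^{1}(F,u)$ vanishes, and the pairing of Theorem \ref{duality} identifies $H^{2}(F,u)$ with $(X^{*}(u)^{\Gamma})^{*} = (\Q/\Z)^{*} = \widehat{\Z}$.
\end{thm}

\begin{proof}
Write $u = \varprojlim u_{k}$ along a cofinal sequence. The tower of complexes $u_{k}(U_{\bullet})$ has surjective transition maps by Lemma \ref{lift}, which gives exact sequences
\[
0 \to {\varprojlim}^{1} H^{i-1}(F,u_{k}) \to H^{i}(F,u) \to \varprojlim H^{i}(F,u_{k}) \to 0.
\]
For any direct sequence of abelian groups $M_{k}$, applying the exact functor $(-)^{*}$ to the presentation $0 \to \bigoplus M_{k} \to \bigoplus M_{k} \to \varinjlim M_{k} \to 0$ shows that $\varprojlim M_{k}^{*} = (\varinjlim M_{k})^{*}$ and ${\varprojlim}^{1} M_{k}^{*} = 0$. The groups $H^{0}(F,u_{k})$ are finite, so Theorem \ref{duality} yields $H^{i}(F,u) = H^{2-i}(\Gamma, X^{*}(u))^{*}$ for $i = 1,2$. Finally, the coinduced module $X^{*}(u)$ has trivial $H^{1}$, and its invariants are the constant functions.
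\end{proof}

From now on $\xi \in H^{2}(F,u)$ is the class $-1 \in \widehat{\Z}$, and $\E$ and $a$ are as in \S \ref{twisted} with $A = u$. This is the gerbe of \cite{Kal} and \cite{Dil}. If $\phi \in \Hom_{F}(u,D)$ and $\chi \in X^{*}(D)^{\Gamma}$, then $\chi \circ \phi$ is the constant function with value $\langle \chi, \phi \rangle$, and so
\begin{equation}\label{key}
\inv \chi(\phi(\xi)) = -\langle \chi, \phi \rangle.
\end{equation}
This identity is all that we will use about $\xi$.

\begin{cor}\label{transgression}
For a torus $T$, the map $\Hom_{F}(u,T) \to H^{2}(F,T)$, $\phi \mapsto \phi(\xi)$, is surjective, and its kernel is the annihilator of $X^{*}(T)^{\Gamma}$.
\end{cor}

\begin{proof}
By \eqref{hom}, \eqref{key} and Theorem \ref{duality}, it is minus the restriction map $X^{*}(T)^{*} \to (X^{*}(T)^{\Gamma})^{*}$.
\end{proof}

\subsection{Two properties of $H^{1}(\E, Z \to G)$}
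For $[Z \to G] \in \Rt$, set
\[
K(Z \to G) = \{\phi \in \Hom_{F}(u,Z) : \langle \chi|_{Z}, \phi \rangle = 0 \text{ for all } \chi \in X^{*}(G)^{\Gamma}\}.
\]

\begin{prop}\label{H1}
The image of $\Res \colon H^{1}(\E, Z \to G) \to \Hom_{F}(u,Z)$ is $K(Z \to G)$. If $G$ is quasi-trivial, then $\Res$ is injective.
\end{prop}

\begin{proof}
If $(x,\phi)$ is a twisted cocycle and $\chi \in X^{*}(G)^{\Gamma}$, then $\chi(\phi(a)) = d\chi(x)$ is a coboundary. Hence $\phi \in K(Z \to G)$ by \eqref{key}.

Conversely, let $\phi \in K(Z \to G)$. By Theorem \ref{structure}(2) there is a maximal $F$-torus $S \subset G$ with $S \cap \der(G)$ anisotropic. It contains $Z$. Every element of $X^{*}(S)^{\Gamma}$ is trivial on $S \cap \der(G)$, and so extends to an element of $X^{*}(G)^{\Gamma}$. Corollary \ref{transgression} then shows that $\phi(a) = dx$ for some $x \in S(U_{1})$, and $(x,\phi)$ is a twisted cocycle.

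Now let $G$ be quasi-trivial, and let $(x,\phi)$ and $(y,\phi)$ be twisted cocycles. As $dx$ is central, $h \mapsto xhx^{-1}$ is a descent datum on the group $G_{\bar{F}}$. It defines an inner form $G^{x}$ of $G$, which is again quasi-trivial, since inner twisting does not change the abelianization. As $dx = dy$, the map $g \mapsto ygx^{-1}$ is a descent datum on the affine scheme $G_{\bar{F}}$. It defines an $F$-scheme, which right multiplication makes into a $G^{x}$-torsor. This torsor has an $F$-point because $H^{1}(F,G^{x}) = 1$. Such a point is an element $g \in G(\bar{F})$ with $yg_{2}x^{-1} = g_{1}$, so $(x,\phi)$ and $(y,\phi)$ are equivalent.
\end{proof}

Given a cover $1 \to T \to G' \to G \to 1$, the group $H^{1}(\E, T \to T)$ acts on $H^{1}(\E, Z' \to G')$ by multiplication of twisted cocycles.

\begin{prop}\label{H2}
For any cover, the map $H^{1}(\E, Z' \to G') \to H^{1}(\E, Z \to G)$ is surjective, and its fibers are the orbits of $H^{1}(\E, T \to T)$.
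\end{prop}

\begin{proof}
Let $(x,\phi)$ be a twisted cocycle for $[Z \to G]$. Lift $x$ to $x' \in G'(U_{1})$ by Lemma \ref{lift}, and lift $\phi$ to $\phi' \in \Hom_{F}(u,Z')$ by \eqref{hom}. The element $z = dx'$ lies in $Z'(U_{2})$. It is a $2$-cocycle, since expanding $x'_{12}x'_{23}x'_{34}$ in two ways gives $z_{123}z_{134} = z_{234}z_{124}$. Thus $z\,\phi'(a)^{-1}$ is a $2$-cocycle valued in $T$. By Corollary \ref{transgression} it equals $\theta(a)\,dt$ for some $\theta \in \Hom_{F}(u,T)$ and $t \in T(U_{1})$. Then $(x't^{-1}, \phi'\theta)$ is a twisted cocycle lifting $(x,\phi)$.

Each orbit lies in a fiber. Conversely, suppose that $(x',\phi')$ and $(x'',\phi'')$ have equivalent images. Since $G'(\bar{F}) \to G(\bar{F})$ is surjective, we may assume that the images are equal. Then $x'' = x't$ and $\phi'' = \phi'\theta$ with $t \in T(U_{1})$ and $\theta \in \Hom_{F}(u,T)$, and the centrality of $T$ gives $dt = \theta(a)$.
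\end{proof}

\section{Extending Tate--Nakayama}

We now prove the same two properties for $\Yt$, where they are linear algebra, and compare the two functors.

\subsection{The functor $\Yt$}
Let $[Z \to G] \in \Rt$. Choose a maximal $F$-torus $S \subset G$, let $Q^{\vee} \subset Y := X_{*}(S)$ be the coroot lattice, and put
\[
\Yb = \{\lambda \in Y_{\Q} : \langle \chi, \lambda \rangle \in \Z \text{ for all } \chi \in X^{*}(S/Z)\}, \qquad L = Q^{\vee} + IY.
\]
We define
\[
\Yt(Z \to G) = (\Yb/L)_{\mathrm{tor}} = (\Yb \cap L_{\Q})/L.
\]
The pairing with characters identifies $\Yb/Y$ with $X^{*}(Z)^{*} = \Hom_{F}(u,Z)$. We write $\phi_{\lambda}$ for the homomorphism attached to $\lambda \in \Yb$, and obtain a map
\[
\nu \colon \Yt(Z \to G) \to \Hom_{F}(u,Z), \qquad \lambda \mapsto \phi_{\lambda}.
\]
Averaging over $\Gamma$ is a projection of $Y_{\Q}$ which has kernel $(IY)_{\Q}$ and preserves $Q^{\vee}_{\Q}$. Therefore
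\begin{equation}\label{average}
\lambda \in L_{\Q} \iff \text{the $\Gamma$-average of $\lambda$ lies in } Q^{\vee}_{\Q}.
\end{equation}
When $Z$ is finite we have $\Yb = X_{*}(S/Z)$, and \eqref{average} shows that $\lambda \in \Yb$ lies in $L_{\Q}$ exactly when $N_{E/F}\lambda \in Q^{\vee}$ for all sufficiently large finite Galois $E/F$. Our group is then
\[
\varinjlim_{E} \frac{\ker(N_{E/F} \colon \Yb/Q^{\vee} \to \Yb/Q^{\vee})}{I(Y/Q^{\vee})},
\]
so $\Yt$ and $\nu$ are the functor and map of \cite[\S 4.1]{Kal} and \cite[\S\S 4.1, 5]{Dil}.

We recall why this is a functor. The roots are integral on $\Yb$, so the Weyl group acts trivially on $\Yb/Q^{\vee}$. Conjugation by $G(F^{s})$ thus identifies the pairs $Y/Q^{\vee} \subset \Yb/Q^{\vee}$ for different $S$ canonically, and hence $\Gamma$-equivariantly. For a morphism $f$ in $\Rt$, choose maximal $F$-tori with $f(S_{1}) \subset S_{2}$. Then $f$ maps $\Yb_{1}$ to $\Yb_{2}$, and it maps $Q_{1}^{\vee}$ to $Q_{2}^{\vee}$ because it lifts to the simply connected covers. Two choices of $S_{2}$ are conjugate under the centralizer of $f(S_{1})$, so the induced map on $\Yt$ is independent of the choices. It commutes with $\nu$.

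\begin{prop}\label{Y1}
The image of $\nu$ is $K(Z \to G)$. If $G$ is quasi-trivial, then $\nu$ is injective.
\end{prop}

\begin{proof}
A character of $S$ extends to $G$ exactly when it kills $Q^{\vee}$, so $X^{*}(G)^{\Gamma} = \Hom(Y/L, \Z)$. Hence $\lambda \in \Yb$ pairs integrally with $X^{*}(G)^{\Gamma}$ if and only if $\lambda \in Y + L_{\Q}$, which is the first claim. The kernel of $\nu$ is $(Y/L)_{\mathrm{tor}}$. If $G$ is quasi-trivial, then $Y/Q^{\vee} = X_{*}(G/\der(G))$ is a permutation module, and its group of coinvariants $Y/L$ is free.
\end{proof}

\begin{prop}\label{Y2}
For any cover $1 \to T \to G' \to G \to 1$, the following sequence is exact:
\[
\Yt(T \to T) \to \Yt(Z' \to G') \to \Yt(Z \to G) \to 0.
\]
\end{prop}

\begin{proof}
Use the preimage $S'$ of $S$ as the maximal torus of $G'$, and put $Y_{T} = X_{*}(T)$. The sequence $0 \to Y_{T} \to Y' \to Y \to 0$ is exact and $Q'^{\vee}$ maps isomorphically to $Q^{\vee}$, so $L' \to L$ is surjective. Since $S'/Z' = S/Z$, the group $\Yb'$ is the full preimage of $\Yb$ in $Y'_{\Q}$. It follows that $\Yb' \cap L'_{\Q} \to \Yb \cap L_{\Q}$ is surjective.

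The composite of the first two maps is zero. Suppose that $\lambda' \in \Yb' \cap L'_{\Q}$ maps into $L$. After subtracting an element of $L'$, we may assume that $\lambda' \in (Y_{T})_{\Q}$. By \eqref{average}, its average lies in $(Y_{T})_{\Q} \cap Q'^{\vee}_{\Q} = 0$. So $\lambda'$ defines an element of $(IY_{T})_{\Q}/IY_{T} = \Yt(T \to T)$.
\end{proof}

\subsection{Construction of the isomorphism}
Write $H^{1}(\E)$ for the functor $[Z \to G] \mapsto H^{1}(\E, Z \to G)$.

\begin{thm}\label{main}
There is an isomorphism $\iota \colon \Yt \to H^{1}(\E)$ of functors from $\Rt$ to pointed sets such that $\Res \circ\, \iota = \nu$. Moreover:
\begin{enumerate}
\item On each of $\Rt$, $\mathcal{R}$ and $\mathcal{T}$, it is the only natural transformation satisfying $\Res \circ\, \iota = \nu$.
\item If $G$ is a torus, it is an isomorphism of groups.
\item If $G$ is a torus and $Z = 1$, it is the Tate--Nakayama map, given by cup product with the fundamental class.
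\end{enumerate}
\end{thm}

\begin{proof}
Choose a resolution $1 \to T \to G' \to G \to 1$. By Propositions \ref{H1} and \ref{Y1}, the maps $\nu$ and $\Res$ identify both $\Yt(Z' \to G')$ and $H^{1}(\E, Z' \to G')$ with $K(Z' \to G')$. The groups $\Yt(T \to T)$ and $H^{1}(\E, T \to T)$ then act by translation through their images in $\Hom_{F}(u,T)$, and by the same propositions both images are $K(T \to T)$. Propositions \ref{H2} and \ref{Y2} therefore give bijections
\[
\Yt(Z \to G) \xleftarrow{\ \sim\ } \frac{K(Z' \to G')}{K(T \to T)} \xrightarrow{\ \sim\ } H^{1}(\E, Z \to G).
\]
Let $\iota_{G'}$ be the resulting bijection from left to right. To compute $\iota_{G'}(\lambda)$, one lifts $\lambda$ to any $\lambda' \in \Yt(Z' \to G')$, takes the unique class in $H^{1}(\E, Z' \to G')$ with restriction $\nu(\lambda')$, and pushes it forward to $G$. Thus $\iota_{G'}$ preserves base points and $\Res \circ\, \iota_{G'} = \nu$.

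Next we prove functoriality. Let $f \colon [Z_{1} \to G_{1}] \to [Z_{2} \to G_{2}]$ be a morphism, and let $G_{i}'$ be a resolution of $G_{i}$. If $f$ lifts to a homomorphism $G_{1}' \to G_{2}'$, then the lift carries $Z_{1}'$ into $Z_{2}'$, and the recipe above gives $f \circ \iota_{G_{1}'} = \iota_{G_{2}'} \circ f$. In general, let $G''$ be a resolution of $G_{1}' \times_{G_{2}} G_{2}'$. This fiber product is a cover of $G_{1}'$, so $G''$ is a resolution of $G_{1}$. Its projections to $G_{1}'$ and $G_{2}'$ lift the identity and $f$, whence
\[
f \circ \iota_{G_{1}'} = f \circ \iota_{G''} = \iota_{G_{2}'} \circ f.
\]
Taking $f$ to be the identity shows that $\iota := \iota_{G'}$ is independent of the resolution, and the general case shows that it is natural.

For (1), represent an element of $\Yt(Z \to G)$ by $\lambda \in \Yb \cap L_{\Q}$, and lift it to $\lambda' \in \Yb' \cap L'_{\Q}$ as in Proposition \ref{Y2}. The image $Z''$ of $\phi_{\lambda'}$ is a finite subgroup of $Z'$, and $\lambda'$ defines an element of $\Yt(Z'' \to G')$. The object $[Z'' \to G']$ lies in $\mathcal{R}$, and in $\mathcal{T}$ if $G$ is a torus. Since $\Res$ is injective for this object, the value at $\lambda'$ of a transformation lifting $\nu$ is determined. Naturality then determines its value at $\lambda$.

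For (2), the group $G'$ is a torus when $G$ is, and every map used to define $\iota$ is a homomorphism.

For (3), let $G = S$ be a torus split by a Galois extension $E/F$ of degree $n$, with fundamental class $c \in H^{2}(\Gamma_{E/F}, E^{\times})$. Take a resolution $1 \to T \to P \to S \to 1$ split by $E$. The connecting map $\delta \colon H^{1}(F,S) \to H^{2}(F,T)$ is injective, because $H^{1}(F,P) = 0$. It is compatible with the connecting map in the cohomology of $\Gamma_{E/F}$, whose cochain complex is the \v{C}ech complex of $E/F$.

By \eqref{average}, an element of $\Yt(1 \to S)$ is represented by some $\lambda \in Y$ with $N_{E/F}\lambda = 0$. Lift $\lambda$ to $\tilde{\lambda} \in X_{*}(P)$ and put $\mu = N_{E/F}\tilde{\lambda} \in X_{*}(T)^{\Gamma}$. The connecting map $\widehat{H}^{-1}(\Gamma_{E/F}, Y) \to \widehat{H}^{0}(\Gamma_{E/F}, X_{*}(T))$ sends $\lambda$ to $\mu$. As $c$ has even degree, $\delta(c \cup \lambda) = c \cup \mu$, and for $\chi \in X^{*}(T)^{\Gamma}$ we get
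\[
\inv \chi(\delta(c \cup \lambda)) = \langle \chi, \mu \rangle / n.
\]
On the other hand, $\lambda' = \tilde{\lambda} - \mu/n$ has average zero, so it defines a lift of $\lambda$ to $\Yt(T \to P)$. Thus $\iota(\lambda)$ is represented by the image of some $x' \in P(U_{1})$ with $dx' = \phi_{\lambda'}(a)$. This says that $\delta(\iota(\lambda)) = \phi_{\lambda'}(\xi)$, and \eqref{key} gives
\[
\inv \chi(\delta(\iota(\lambda))) = -\langle \chi, \phi_{\lambda'} \rangle = \langle \chi, \mu \rangle / n
\]
in $\Q/\Z$. By Theorem \ref{duality} and the injectivity of $\delta$, we conclude that $\iota(\lambda) = c \cup \lambda$.
\end{proof}

\begin{remark}
The proof of (1) works with the cocharacter $\lambda$ itself rather than its class modulo $L$. So consider any rule which attaches to each $[Z \to S] \in \mathcal{T}$ and each $\lambda \in \Yb$ of norm zero a class with restriction $\phi_{\lambda}$, compatibly with morphisms. Such a rule automatically factors through $\Yt$ and induces $\iota$. The explicit cocycles of \cite[\S 4]{Kal} and \cite[\S 4.3]{Dil} are rules of this kind, and therefore represent the classes constructed here.
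\end{remark}

\section{Applications to rigid inner forms}

We finish by deriving the statements through which Theorem \ref{main} enters the local Langlands conjectures. Let $[Z \to G] \in \mathcal{R}$ and $\overline{G} = G/Z$, and let $Z(\widehat{\overline{G}})^{+}$ be the preimage of $Z(\widehat{G})^{\Gamma}$ under the isogeny of complex dual groups $\widehat{\overline{G}} \to \widehat{G}$.

\begin{cor}
There is a canonical bijection $H^{1}(\E, Z \to G) \to \pi_{0}(Z(\widehat{\overline{G}})^{+})^{*}$, functorial on $\mathcal{R}$.
\end{cor}

\begin{proof}
The centers of $\widehat{\overline{G}}$ and $\widehat{G}$ have character groups $\Yb/Q^{\vee}$ and $Y/Q^{\vee}$. The subgroup $Z(\widehat{\overline{G}})^{+}$ is the common kernel of the characters in $I(Y/Q^{\vee})$, so its character group is $\Yb/L$. The characters of its component group are the torsion elements, which form $\Yt(Z \to G)$.
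\end{proof}

\begin{cor}
The following maps are surjective:
\begin{enumerate}
\item $H^{1}(\E, Z \to S) \to H^{1}(\E, Z \to G)$, for an elliptic maximal torus $S \subset G$;
\item $H^{1}(\E, Z \to G) \to H^{1}(F, \overline{G})$;
\item $H^{1}(\E, Z \to G) \to H^{1}(F, G_{\mathrm{ad}})$, if $Z$ contains the center of $\der(G)$.
\end{enumerate}
In particular, every inner twist of $G$ comes from a rigid inner twist.
\end{cor}

\begin{proof}
Each map is induced by a morphism in $\mathcal{R}$, so we may check surjectivity on $\Yt$. In (1) and (2), the source and target are quotients of the same group $\Yb \cap L_{\Q}$. For (1) this is because $Q^{\vee}_{\Q}$ has no nonzero $\Gamma$-invariants, and hence lies in $(IY)_{\Q}$. In (3), a cocharacter of $S/Z(G) = (S \cap \der(G))/Z(\der(G))$ lifts to an element of $Q^{\vee}_{\Q}$, which lies in $\Yb$ by the assumption on $Z$.
\end{proof}

For $Z = 1$, part (1) shows that a functorial map on $H^{1}(F,-)$ is determined by its values on tori. By Theorem \ref{main}(3), our bijection $H^{1}(F,G) \to \pi_{0}(Z(\widehat{G})^{\Gamma})^{*}$ is therefore the one of \cite[Theorem 1.2]{Kot86} and \cite[Theorem 2.1]{Tha}.

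\begin{thebibliography}{BMD26}

\bibitem[BMD26]{BMD} A. Bertoloni Meli and P. Dillery, \textit{A Tannakian description of the local Kaletha gerbe}, arXiv:2601.07042.

\bibitem[BT87]{BT} F. Bruhat and J. Tits, \textit{Groupes alg\'ebriques sur un corps local. Chapitre III. Compl\'ements et applications \`a la cohomologie galoisienne}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 671--698.

\bibitem[CT08]{CT} J.-L. Colliot-Th\'el\`ene, \textit{R\'esolutions flasques des groupes lin\'eaires connexes}, J. Reine Angew. Math. \textbf{618} (2008), 77--133.

\bibitem[DeB06]{DeB} S. DeBacker, \textit{Parameterizing conjugacy classes of maximal unramified tori via Bruhat--Tits theory}, Michigan Math. J. \textbf{54} (2006), 157--178.

\bibitem[Dil23]{Dil} P. Dillery, \textit{Rigid inner forms over local function fields}, Adv. Math. \textbf{430} (2023); arXiv:2008.04472.

\bibitem[Dil26]{Dil26} P. Dillery, \textit{Moduli of $G$-bundles on rigid gerbes over affine curves}, arXiv:2602.19382.

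\bibitem[DE26]{DE} P. Dillery and A. Eteve, \textit{The extended Fargues--Scholze spectral action}, arXiv:2608.02708.

\bibitem[Far22]{Far} L. Fargues, \textit{Sur la gerbe de Kaletha, la courbe et l'ensemble de Kottwitz}, preprint, 2022.

\bibitem[Gir71]{Gir} J. Giraud, \textit{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. \textbf{179}, Springer, 1971.

\bibitem[Kal16]{Kal} T. Kaletha, \textit{Rigid inner forms of real and $p$-adic groups}, Ann. of Math. (2) \textbf{184} (2016), 559--632.

\bibitem[Kan26]{Kang} T. Kang, \textit{Central algebraic cohomology of Galois gerbes and its abelianization}, arXiv:2610.01159.

\bibitem[Kot85]{Kot85} R. Kottwitz, \textit{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985), 201--220.

\bibitem[Kot86]{Kot86} R. Kottwitz, \textit{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

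\bibitem[Mil06]{Mil} J. S. Milne, \textit{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Ros23]{Ros} Z. Rosengarten, \textit{Tate duality in positive dimension over function fields}, Mem. Amer. Math. Soc. \textbf{290} (2023).

\bibitem[Tha11]{Tha} N. Q. Th\u{a}\'ng, \textit{On Galois cohomology and weak approximation of connected reductive groups over fields of positive characteristic}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{87} (2011), 203--208.

\end{thebibliography}

\end{document}
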